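# Fifth-order integrable equations with Hamiltonian operator $D_x$: a counterexample and a short proof of a corrected classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Meshkov–Sokolov classification of integrable fifth-order equations $u_t=D_x\,\delta H/\delta u$ is false as stated: it omits $H=(u_{xx}-20u/x^2)^{1/3}$. We prove this. We then prove a corrected theorem under the original hypotheses, by an argument that can be checked by hand.

## 1. Results

Write $u_i=\partial_x^iu$, $D=D_x$ and $\delta H=\delta H/\delta u$, and let $f_*$ be the linearization of $f$. Consider

$$u_t=F=D\,\delta H,\qquad H=H(x,u,u_1,u_2),\qquad H_{u_2u_2}=a^{-5}\neq0. \tag{1}$$

We work locally, with complex analytic functions near a generic point. Call $H$ *admissible* if (1) is nonlinear, has local symmetries of arbitrarily high order, and has none of order 2, 3 or 4.

Equivalence is that of [1]. It is generated by:

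- adding total derivatives and multiples of $u$ to $H$;
- area-preserving point transformations, and dilations of $t,x,u$;
- where applicable, the shifts $x\to x+ct$ and $u\to u+(c_1x+c_2)t$. The first (Galilean) shift removes a term $cu^2$ from an $x$-independent $H$.

**The previous result.** Meshkov and Sokolov [1, Theorem 2] assert that every admissible $H$ is equivalent to one of

$$\big(u_2+(5u^2+9k)u_1+2u(u^2+k)(u^2+9k)\big)^{1/3},\tag{H1}$$

$$u_2^{1/3}+\tfrac13c_0u^3+\tfrac12(c_1x+c_2)u^2+(c_3x^2+c_4x)u,\tag{H2}$$

$$\tfrac12u_2^2-\tfrac56u_1^3+\tfrac52u^2u_1^2+\tfrac16u^6,\tag{H3}$$

$$\frac{u_2^2}{2u^{10}}-\frac{20u_1^4}{3u^{12}}+\frac{5u_1^3}{3u^{10}}+\frac{5u_1^2(ku+2)^2}{2u^8}+\frac{20k^3}{3u}+\frac{10k^2}{u^2}+\frac{8k}{u^3}+\frac{8}{3u^4}.\tag{H4}$$

Their proof evaluates integrability conditions, up to the eleventh, along a large tree of cases. Most of these computations are not displayed. I know of no other proof and no published correction.

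**What is new.** The assertion cannot be proved as stated.

**Theorem A.** *Let $\kappa(x)\not\equiv0$ satisfy $\kappa_{xx}=-\frac3{10}\kappa^2$, for example $\kappa=-20/x^2$ or $\kappa=-20\wp(x;0,g_3)$. Then $H=(u_2+\kappa u)^{1/3}$ is admissible and is equivalent to none of (H1)–(H4).*

The error is in Case A of [1]. A point transformation with Jacobian $\Delta$ turns $(u_2+\cdots)^{1/3}$ into $(\Delta u_2+\cdots)^{1/3}$, and the operator $D$ into $\Delta^{-1}D\Delta^{-1}$. In [1] the factor $f=\Delta^{-1}$ is put in both places. This creates a spurious factor $f^{-4/5}$ in the first canonical density, from which $f=\text{const}$ is deduced. The deduction is used twice: to make the radicand affine in $u_1$, and to remove the term $\kappa(x)u$.

To state the correction, put $p=u_1$. For a function $q(x,u,p)$ define

$$d=\partial_x+p\,\partial_u-q\,\partial_p,\qquad w=\tfrac13q_p,\qquad \kappa=q_u-dw-2w^2,\qquad\gamma=(d+2w)\kappa .$$

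**Theorem B.** *Every admissible $H$ is equivalent to (H3), to (H4), or to $(u_2+q)^{1/3}+h(x,u)$, where*

$$q_{pppp}=0,\qquad (d+3w)\gamma+\tfrac3{10}\kappa^2=0,\tag{2}$$

$$(d^2+3w\,d+q_u)\,dh_u=0.\tag{3}$$

*If $q$ is affine in $p$, the last case reduces to (H1), (H2) or*

$$(u_2+\kappa(x)u)^{1/3}+\tfrac12\alpha(x)u^2+\beta(x)u,\tag{H5}$$

*with $\kappa$ as in Theorem A and $\alpha_{xx}=\alpha\kappa_x+2\alpha_x\kappa=\beta_{xxx}+\kappa\beta_x=0$.*

Thus the original statement holds in full when $H$ is quadratic in $u_2$. In the cube-root case we obtain an explicit list for the class to which [1] claimed to reduce, and the equations (2)–(3) in general. I do not list all solutions of (2) outside that class (see §7). Like the original statement, Theorem B gives necessary conditions.

The simplification comes from using the absence of third-order symmetries from the start. It forbids first-order conserved densities that are nonlinear in $u_1$. So we need only inspect the *shape* of the canonical densities, rather than their time derivatives. In the variable $ds=a\,dx$ these densities have very short formulas.

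The case division by $a$, the normal forms of $a$ and $w$, and the use of a reciprocal transformation for (H4) follow ideas in [1]. No result of [1] is assumed.

We write $f\sim g$ if $f-g\in\operatorname{Im}D$. We use the standard fact [2] that $D\,\delta\rho$ is a symmetry of (1) whenever $\rho$ is a conserved density.

## 2. Proof of Theorem A

Let $L=D^2+\kappa$ and $m=Lu$. After rescaling time, the equation is $u_t=DL\,m^{-2/3}$. Hence $m_t=LDL\,m^{-2/3}$.

### Symmetries of unbounded order

If $y(x)$ has Schwarzian derivative $2\nu$, the classical formula for the fifth-order Bol operator is

$$y_x^3D_y^5\,y_x^2=D^5+20\nu D^3+30\nu_xD^2+(18\nu_{xx}+64\nu^2)D+4\nu_{xxx}+64\nu\nu_x .$$

On the other hand,

$$LDL=D^5+2\kappa D^3+3\kappa_xD^2+(3\kappa_{xx}+\kappa^2)D+\kappa_{xxx}+\kappa\kappa_x .$$

These agree for $\nu=\kappa/10$, because $\kappa_{xx}=-\frac3{10}\kappa^2$. (For $\kappa=-20/x^2$ take $y=x^3$. Both monic operators then annihilate $x^{-4},x^{-1},x^2,x^5,x^8$.) Therefore $M=m/y_x^3$ satisfies

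$$M_t=D_y^5\,n,\qquad n=M^{-2/3}.$$

This equation is known to be integrable [3, 4]. We verify what we need, with primes denoting $D_y$.

Let $\psi'''=\zeta^3M\psi$ and $\Phi=6n\psi''-3n'\psi'+n''\psi$. Using $3n'M+2nM'=0$ we find

$$\Phi''=6\zeta^3nM\psi'+n''\psi''-n'''\psi'+n^{(4)}\psi,\qquad \Phi'''=\zeta^3M\Phi+n^{(5)}\psi .$$

So $\psi_t=\zeta^3\Phi$ is compatible with the spectral problem. The Riccati equation $r''+3rr'+r^3=\zeta^3M$ has a unique solution $r=\zeta M^{1/3}+\sum_{j\ge0}r_j\zeta^{-j}$, and its coefficients are local. It satisfies

$$r_t=\zeta^3\big(6n(r'+r^2)-3n'r+n''\big)',$$

since both sides solve the same linearized Riccati equation, which has only one Laurent series solution. Thus every $y_xr_j$ is a conserved density of (1).

Put $M=1+\varepsilon\mu$ and $r=\zeta+\varepsilon\eta+\varepsilon^2\eta_2+\cdots$. Then $(3\zeta^2+3\zeta D_y+D_y^2)\eta=\zeta^3\mu$. Modulo $\operatorname{Im}D_y$,

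$$\eta_2\equiv-\eta^2/\zeta\equiv-\zeta^5\mu\,(9\zeta^4-3\zeta^2D_y^2+D_y^4)^{-1}\mu .$$

The expansion in $D_y^2/\zeta^2$ does not terminate. Hence the $\delta r_j/\delta M$ have unbounded order, and so do the symmetries $D\,\delta(y_xr_j)=DL(y_x^{-2}\,\delta r_j/\delta M)$.

### No symmetries of order 2, 3 or 4

We adapt the divisibility argument of Sanders and Wang [5]. Let $G$ be a symmetry of order $j\ge2$. Linearize $F_*G=G_*F$ twice and take principal symbols of the resulting bidifferential operators. With $E_j=(\xi+\eta)^j-\xi^j-\eta^j$, this gives

$$F_{u_5}\,E_5\,\widehat G=G_{u_j}\,E_j\,\widehat F .$$

Here $\widehat G$ and $\widehat F=H_{u_2u_2u_2}(\xi+\eta)^3\xi^2\eta^2$ are the principal symbols of the second linearizations. At $(\xi,\eta)=(1,e^{2\pi i/3})$ we have $E_5=0$, whereas $\widehat F,E_2,E_3,E_4$ are nonzero. So $j\ge5$.

### Inequivalence

Since $F_{u_5}=a^{-5}$, every equivalence preserves $a\,dx$ up to a constant factor. It does the same to $dx\wedge du$. This excludes (H3) and (H4), for which $a$ is independent of $u_2$. It also shows that the ODE $u_2+q=0$ is an invariant of a cube-root Hamiltonian.

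Along a solution of this ODE, a variation $\phi$ obeys $\phi_{xx}+3w\phi_x+q_u\phi=0$. The form $\phi\,dx$ is invariant, being the contraction of the variation with the area form. Write $\phi\,dx=\varphi\,d\tau$. The equation for $\varphi$ has no $\varphi_\tau$ term exactly when $x_{\tau\tau}=wx_\tau^2$, which fixes $\tau$ up to an affine map. It then reads

$$\varphi_{\tau\tau}+\kappa x_\tau^2\varphi=0.$$

Hence $\kappa\,dx^2$ is an invariant. For (H1) it is the quadratic form

$$\tfrac{20}9u\,dx\,\big(3\,du+2u(u^2+9k)\,dx\big),$$

of generic rank two. For (H2) it is zero. For our Hamiltonian it is $\kappa(x)\,dx^2$, of rank one. ∎

## 3. Conserved densities

From now on $H$ is admissible.

**Lemma 1.** *Let $\rho$ be a conserved density.*

- *(a) If $\rho$ has order at most $j$, where $j\ge2$, then $\rho_{u_ju_j}=c\,a^{-2j-1}$ with $c$ constant.*
- *(b) If $\rho$ has order at most one, it is affine in $u_1$, hence equivalent to a function of $x,u$.*
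- *(c) If $\rho$ and $a$ depend only on $x,u$, then $a_uD\rho_u=D(a\rho_{uu})$.*

*Proof.* A symmetry $u_\tau=G$ of order at most $l$ satisfies $D_t(G_*)-D_\tau(F_*)=[F_*,G_*]$. For $l\ge2$, the coefficient of $D^{l+4}$ gives $G_{u_l}=c\,a^{-l}$. For $l=1$ it gives $a_*(G)=D(aG_{u_1})$. Taking $G=D\,\delta\rho$ proves (a) and (c). In (b), $\rho_{u_1u_1}\ne0$ would make $G$ a symmetry of order three. ∎

For an $x$-independent $H$, put $\mathcal E=u_1(H_{u_1}-DH_{u_2})+u_2H_{u_2}-H$, so that $D\mathcal E=-u_1\delta H$. Then $D_t(u^2/2)=D\Theta$, where

$$\Theta=u\,\delta H+\mathcal E\sim\big(u\partial_u+2u_1\partial_{u_1}+3u_2\partial_{u_2}-1\big)H.\tag{4}$$

Conversely, if $u^2$ is conserved, then $H_x\sim-u_1\delta H\sim0$. Subtracting a total derivative then makes $H$ independent of $x$.

We use one general theorem, the existence of canonical conservation laws ([6]; for this form see [7, Appendix 3], based on an idea from [8]).

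> If (1) has symmetries of arbitrarily high order, there are Laurent series $r=\lambda a+O(1)$ and $\tau=\lambda^5+\lambda\theta+O(1)$ in $\lambda^{-1}$, with local coefficients, such that $D_tr=D\tau$ and $\tau=\sum_iF_{u_i}(D+r)^i1$.

Equivalently, $\phi_t=F_*\phi$ has the *formal solution* $\phi=\exp\int(r\,dx+\tau\,dt)$. In particular $D_ta=D\theta$. The additive constants in the fluxes can be chosen freely by reparametrizing $\lambda$. The operator $D$ is invertible on Laurent series multiples of $\phi$.

In §§3–5 we put

$$ds=a\,dx,\qquad f'=a^{-1}Df,\qquad \dot f=D_tf-\theta f',\qquad\sigma=a'/a .$$

Prime and dot commute. We write $f\approx g$ if $af\sim ag$.

Let $S=(\delta H)_*$, which is self-adjoint. For $\phi=a\varphi$,

$$D\phi=a^2(\varphi'+\sigma\varphi),\qquad D^2\phi=a^3\big(\varphi''+3\sigma\varphi'+(\sigma'+2\sigma^2)\varphi\big).\tag{5}$$

Integration by parts brings the second variation of $\int H\,dx$ to the form

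$$\int\phi\,S\phi\,dx=\int\big(\varphi''^2+5P\varphi'^2+Q\varphi^2\big)\,ds,$$

where $Q=S(a)$ and

$$P=\sigma^2-\sigma'+\tfrac15a^3\big(H_{u_1u_1}-2H_{uu_2}-DH_{u_1u_2}\big).\tag{6}$$

Set $R=(Q-\theta)/5$. If $\phi$ is the formal solution, then $\psi=D^{-1}\phi$ satisfies $D_t\psi=SD\psi$, that is,

$$\dot\psi=\psi^{(5)}-5(P\psi'')'+5R\psi'.\tag{7}$$

Write

$$\chi=\psi'/\psi=\lambda+\sum_{j\ge0}\chi_j\lambda^{-j},\qquad\vartheta=\dot\psi/\psi=\lambda^5+\sum_{j\ge0}\vartheta_j\lambda^{-j}.$$

Then $\dot\chi_j=\vartheta_j'$, so **every $a\chi_j$ is a conserved density of (1)**.

**Lemma 2.** *$\chi_0=0$, $\ \chi_1=P$, $\ \chi_2=-P'$, $\ \chi_3=P^2-R$, and $5\chi_5\approx\vartheta_1$.*

*Proof.* The coefficient of $\lambda^4$ in (7) gives $\chi_0=0$. With $\eta=\chi-\lambda$, equation (7) then reads

$$5\lambda^4\eta+10\lambda^3(\eta'+\eta^2)+10\lambda^2\eta''-5P(\lambda^3+3\lambda^2\eta)-5\lambda^2P'+5\lambda R=O(1).$$

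This gives $\chi_1,\chi_2,\chi_3$. Modulo total derivatives, (7) is

$$\vartheta\approx\chi^5-5\chi\chi'^2-5P(\chi^3+\chi\chi')+5R\chi.\tag{8}$$

The coefficient of $\lambda^{-1}$ gives $\vartheta_1\approx5\chi_5+5P(\chi_3-P^2+R)+5(PP')'\approx5\chi_5$. ∎

By (6), $aP$ is equivalent to $a^{-3}a_{u_2}^2u_3^2$ plus terms affine in $u_3$. Lemma 1(a) shows that **$\partial(a^3)/\partial u_2$ is constant**. Section 4 treats a nonzero constant, and Section 5 treats zero.

## 4. The cube-root case

After rescaling time, $a^3=m=u_2+q(x,u,p)$. Then $H+\frac92a$ is conserved and affine in $u_2$, so it is equivalent to a first-order density. By Lemma 1(b) we may take

$$H=-\tfrac92a+h(x,u).$$

On functions of $x,u,p$ we have $D=d+m\partial_p$ and $[\partial_p,d]=\partial_u-3w\partial_p$. For $f(x,u)$ these give

$$a_*(Df)=D(af_u)+\tfrac13a^{-2}(d^2+3w\,d+q_u)\,df .$$

Take $f=h_u$. The density $a$ is conserved both by (1) and by its own Hamiltonian flow, so the last term is a total derivative. Unless it vanishes, it is nonlinear in $u_2$. This proves (3).

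It follows that $h$ contributes $ah_{uu}$ to both $Q$ and $\theta$. We may therefore ignore $h$ when computing $P$ and $R$.

For $f(x,u,p)$, and with $v=\sigma+w/a$,

$$(a^{-j}f)'=a^{-j-1}(d+jw)f+a^{2-j}f_p-jv\,a^{-j}f.\tag{9}$$

Put $K=\kappa/a^2$, $n=aw_p$, $z=2v^2+K-n$ and $g=2v'-z$. By (5) and (9),

$$J\varphi:=a^{-3}m_*(a\varphi)=\varphi''+3v\varphi'+(v'+z)\varphi=(\varphi'+3v\varphi)'-g\varphi .$$

The variation of $ds$ is $\frac13J\varphi\,ds$. Hence $\delta H=\frac32g$ and $\theta'=\frac12Jg'$, so

$$\theta=\tfrac12(g''+3vg')-\tfrac14g^2\approx-\tfrac32v'g-\tfrac14g^2 .$$

The second variation of $\int H\,dx$ is

$$\int\Big[(J\varphi)^2-\tfrac92\Big(n(\varphi'+\sigma\varphi)^2+2w_u\varphi(\varphi'+\sigma\varphi)+\frac{q_{uu}}{3a}\varphi^2\Big)\Big]ds .$$

Integrating by parts gives $5P=9v^2-3v'-2(v'+z)-\frac92n$. Setting $\varphi=1$ gives

$$Q\approx(v'+z)^2-\tfrac92\Sigma,\qquad\Sigma=n\sigma^2+2w_u\sigma+\frac{q_{uu}}{3a}.$$

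Consequently

$$\begin{aligned}5P^2&\approx5v'^2+5v^4+(4K+5n)(v'-v^2)+\tfrac1{20}(4K+5n)^2,\\ 5R&\approx5v'^2+5v^4+(K-n)\big(5v^2-\tfrac12v'\big)+\tfrac54(K-n)^2-\tfrac92\Sigma .\end{aligned}$$

Subtracting,

$$\tfrac{10}9\chi_3\approx(K+n)v'-2Kv^2+Kn-\tfrac1{10}K^2+\Sigma .$$

Integrate the first term by parts using (9), and substitute $\sigma=v-w/a$. The terms in $v^2$ cancel, leaving

$$\tfrac{10}9\chi_3\approx-v\,(a^{-3}\gamma+a^3w_{pp})+v\,(2w_u-dw_p-ww_p-\kappa_p)-\tfrac1{10}K^2+a^{-1}f_0 .$$

Here and in the next formula the $f_i$ are functions of $x,u,p$. The second bracket vanishes, by the definition of $\kappa$ and the formula for $[\partial_p,d]$. Now (9) with $j=\pm3$ eliminates $v$:

$$\tfrac{10}3a\chi_3\sim w_{ppp}\,m^2+f_1m+f_2-\big((d+3w)\gamma+\tfrac3{10}\kappa^2\big)m^{-1}.$$

By Lemma 1(a), the second $m$-derivative of the right side is a constant multiple of $m^{-5/3}$. So the coefficients of $m^2$ and $m^{-1}$ vanish, which is (2). Rescaling time removes the factor $-\frac92$ from $H$.

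## 5. The quadratic case

Now $a$ has order at most one. By Lemma 1(b), $a\,dx$ is a 1-form on the $(x,u)$-plane. Take a first integral of it as the new $x$, and complete this to area-preserving coordinates. Then $a=a(x,u)$.

Lemma 1(c) with $\rho=a$ shows that $a_u^2-2aa_{uu}$ is constant. Differentiating in $u$ gives $a_{uuu}=0$. The canonical transformations

$$x=f(y),\qquad u=\tilde u/f_y+g(y)\tag{10}$$

replace $a$ by $f_ya$. Using them and dilations, we reach

$$a=1,\qquad a=u^2,\qquad\text{or}\qquad a=u+\epsilon u^2\quad(\epsilon=0,1).$$

If $a_{uu}\ne0$, then $u^2$ is conserved, and we take $H$ independent of $x$.

Up to a total derivative, $H=\frac12a^{-5}u_2^2+h(x,u,u_1)$. By (6),

$$5aP\sim a^4h_{u_1u_1}+a^{-3}(25a_u^2-10aa_{uu})u_1^2 .$$

Lemma 1(b) therefore gives

$$h=-\frac{25a_u^2-10aa_{uu}}{12a^7}\,u_1^4+(\text{a polynomial of degree}\le3\text{ in }u_1).\tag{11}$$

### 5.1. The case $a=u+\epsilon u^2$ is impossible

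All quantities are polynomials in $u_1,u_2,\dots$. Keep only the terms with the most derivatives. Their coefficients are rational functions of $u$, and of these we keep only the leading order at $u=0$. Then $H$ becomes

$$H^0=\tfrac12u^{-5}u_2^2-\tfrac{25}{12}u^{-7}u_1^4 .$$

The flux $\theta=\delta H+2\epsilon\Theta$ becomes $\delta H^0$, and (6) becomes $P=u^{-3}u_2-2u^{-4}u_1^2$. Hence

$$aP^2\sim u^{-5}u_2^2-4u^{-7}u_1^4=2H^0+\tfrac16u^{-7}u_1^4 .$$

Since $H^0$ is homogeneous of degree $-3$, we have $aQ\sim12H^0$ and $a\theta\sim-3H^0$. So, to this order,

$$a\chi_3\sim-H^0+\tfrac16u^{-7}u_1^4 .$$

By Lemma 1(a), the exact coefficient of $u_2^2$ in $a\chi_3$ must then be $-\frac12a^{-5}$. Thus $a\chi_3+H$ is equivalent to a first-order density whose $u_1^4$-coefficient is $\frac16u^{-7}(1+O(u))$. This contradicts Lemma 1(b).

### 5.2. The case $a=1$ gives (H3)

By (11) we may take $h=\frac56\alpha u_1^3+\frac52\beta u_1^2+f$, where $\alpha,\beta,f$ depend on $x,u$. We have $\theta=0$ and $5R\sim h_{uu}$. Thus

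$$\chi_1=P=\alpha u_1+\beta\sim\beta-\int\alpha_x\,du,$$

$$\chi_3\sim(\alpha u_1+\beta)^2-\tfrac16\alpha_{uu}u_1^3-\tfrac12\beta_{uu}u_1^2-\tfrac15f_{uu}.$$

Lemma 1(b) gives $\alpha_{uu}=0$ and $\beta_{uu}=2\alpha^2$. Lemma 1(c) now says that any conserved $\rho(x,u)$ has constant $\rho_{uu}$. Applied to $\chi_1$, it shows that $2\alpha^2-\alpha_{xu}$ is constant. So $\alpha$ is constant and

$$\beta=\alpha^2u^2+\beta_1(x)u+\beta_0(x).$$

In the rest of this subsection, "$\cdots$" stands for a function of $x,u$.

**(i) $\alpha\neq0$.** Scale and shift $u$ so that $\alpha=-1$ and $\beta_1=0$. Then $\chi_1\sim u^2$, so we may take $H$ independent of $x$. By Lemma 2 and (4), $\Theta\sim\frac52\chi_5$ is conserved. Hence so is

$$\Theta-5H\sim-5\beta_0u_1^2+uf_u-6f .$$

Therefore $\beta_0=0$ and $f=cu^6+(\text{quadratic polynomial})$. Finally $\chi_3\sim(1-6c)u^4$ forces $c=\frac16$. This is (H3) plus a removable quadratic polynomial in $u$.

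**(ii) $\alpha=0$, $\beta_1\ne0$.** For any $g(x)$ we have $g\,\delta H\sim\frac52g\beta_1u_1^2+\cdots$. Conservation of $\chi_1\sim\beta_1u$ means $\beta_1'\,\delta H\sim0$, so $\beta_1$ is constant. Then $5\chi_5\sim\vartheta_1\sim\beta_1\delta H$ contradicts Lemma 1(b).

**(iii) $\alpha=\beta_1=0$.** Now $P=P(x)$ and $R=f_{uu}/5$, and we may take $\vartheta_0=\vartheta_1=\vartheta_2=0$. Up to functions of $x$, equation (7) gives

$$\chi_3=-R,\qquad\chi_4=2R',\qquad\chi_5=-2R''.$$

In particular $\vartheta_5\sim0$.

Give $D,P,R,\vartheta_3$ the weights $1,2,4,8$. The coefficient of $\lambda^{-5}$ on the right of (8) is $5\chi_9$ plus a differential polynomial of weight 10 in $P,R,\vartheta_3$. Its terms linear in $R$, and the term $PR^2$, are equivalent to functions of $x,u$. Its other terms quadratic in $R$ are

$$10(2\chi_3\chi_5+\chi_4^2)-5\chi_3'^2+5R\chi_5=30RR''+35R'^2\sim5R'^2 .$$

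Hence, for some numerical constant $c_1$,

$$\chi_9\sim-R'^2+c_1P\vartheta_3+\cdots.\tag{12}$$

Since $R$ is conserved, $R=cu^2+g(x)u+r(x)$ with $c$ constant.

If $c\ne0$, shift $u$ so that $g=0$. Then $u^2$ is conserved, so we may take $H$ independent of $x$. By (4), $\vartheta_3\sim-10c(H-Pu_1^2)+\cdots$. Adding a multiple of $H$ to (12) gives a conserved density $(\text{const}-4c^2u^2)u_1^2+\cdots$. This contradicts Lemma 1(b).

If $c=0$, then $g\ne0$ because (1) is nonlinear. Conservation of $gu$ means $g'\delta H\sim0$, and the $u^2$ term gives $g'=0$. So we may take $\vartheta_3=-g\,\delta H$, and $P\vartheta_3$ is equivalent to a function of $x,u$. Then $\chi_9\sim-g^2u_1^2+\cdots$, which again contradicts Lemma 1(b).

### 5.3. The case $a=u^2$ gives (H4)

Put $v=-1/u$. Then $v'=u^{-4}u_1$ and

$$\tfrac12u^2v''^2\sim\tfrac12u^{-10}u_2^2-\tfrac{20}3u^{-12}u_1^4 .$$

By (11) we may take $H\,dx=\mathcal L\,ds$, where $\mathcal L-\frac12v''^2$ is a polynomial of degree at most three in $v'$, with coefficients depending on $v$.

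Let $E=\delta\mathcal L/\delta v$. Form $\mathcal E$ from $\mathcal L$ as in §3, in the variables $(s,v)$, so that $\mathcal E'=-v'E$. Varying $u$ by $a\varphi$ varies $v$ by $\varphi$ and $ds$ by $2u\varphi\,ds$. Therefore

$$\delta H=E-2u\mathcal E,\qquad D_tv=(E-2u\mathcal E)',\qquad\theta=2uE-2u^2\mathcal E .$$

The last formula is checked from $\theta'=2u\,D_tv$ and $u'=u^2v'$. It follows that

$$\dot v=D_tv-\theta v'=E'.\tag{13}$$

This is an equation of type (1) with $a=1$. We check that §5.2 applies to it.

An $x$-independent polynomial in $u_1,u_2,\dots$ that lies in $\operatorname{Im}D$ and has no derivative-free term has an $x$-independent polynomial primitive. By induction, all $\chi_j$ and $\vartheta_j$ are independent of $x$, so they are functions of $v,v',\dots$.

For the formal solution $\phi=a\varphi$, the variation $\xi$ of $s$ satisfies $\xi'=2u\varphi$. The variation of $v$ at fixed $s$ is $\varphi-v'\xi=(1+O(\lambda^{-1}))\varphi$. This is a formal solution of the linearization of (13).

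Since $\mathcal L$ is independent of $s$, §5.2 uses only constant shifts. It applies Lemma 1(b) only to densities $\rho(v,v')$ that are polynomial in $v'$. For these, Lemma 1(b) holds, because their fluxes are independent of $s$ and so $u^2\rho$ is conserved by (1). Finally, (13) is nonlinear, since otherwise $v'^2$ would be such a density.

By §5.2, $\mathcal L$ is therefore equivalent to $\mu^{-2}H_3[\mu v+k]$ plus a quadratic polynomial in $v$, where $H_3$ denotes (H3). The polynomial contributes a removable quadratic polynomial in $u$ to $H$. A dilation makes $\mu=-2$. Expanding $\frac14u^2H_3[k+2/u]$, with derivatives taken in $s$, gives (H4) up to a quadratic polynomial in $u$.

## 6. Solving (2)–(3) when $q$ is affine in $p$

Let $q=3w(x,u)p+q_0(x,u)$. Then $\kappa=2w_up+\kappa_0$ and $\gamma=2w_{uu}p^2+\gamma_1p+\gamma_0$, where

$$\kappa_0=q_{0u}-w_x-2w^2,\qquad\gamma_1=2w_{xu}+\kappa_{0u}-2ww_u,\qquad\gamma_0=\kappa_{0x}+2w\kappa_0-2w_uq_0 .$$

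The coefficients of $p^3,\dots,p^0$ in (2) give $w_{uuu}=0$ and

$$\gamma_{1u}+2w_{xuu}-6ww_{uu}+\tfrac65w_u^2=0,\tag{14}$$

$$\gamma_{0u}+\gamma_{1x}-4q_0w_{uu}+\tfrac65w_u\kappa_0=0,\tag{15}$$

$$\gamma_{0x}+3w\gamma_0-q_0\gamma_1+\tfrac3{10}\kappa_0^2=0.\tag{16}$$

With $d_0=\partial_x+p\partial_u$, equation (3) reads

$$d_0^3h_u+3w\,d_0^2h_u-3q\,d_0h_{uu}+q_uh_{xu}-q_xh_{uu}=0.\tag{17}$$

The transformation (10) replaces $w$ by $f_yw-f_{yy}/f_y$. This leaves two cases.

**Case $w=\frac53u^2+3k(x)$.** Integrating (14) introduces functions $e_i(x)$:

$$\begin{aligned}\gamma_1&=\tfrac{20}3u^3+60ku+e_1,\\ \kappa_0&=\tfrac{40}9u^4+40ku^2+e_1u+e_2,\\ q_0&=2u^5+20ku^3+\tfrac12e_1u^2+(18k^2+3k_x+e_2)u+e_3,\\ \gamma_0&=\tfrac{40}{27}u^6+\tfrac{80}3ku^4+\big(120k^2+20k_x-\tfrac{10}3e_2\big)u^2\\&\qquad+\big(e_{1x}+6ke_1-\tfrac{20}3e_3\big)u+e_{2x}+6ke_2 .\end{aligned}$$

Equation (15) becomes

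$$-\tfrac83e_1u^2+(60k_x-16e_2)u+2e_{1x}+6ke_1-20e_3=0 .$$

The $u^4$-coefficient of (16) gives $320k_x=62e_2$. So $k$ is constant and $e_1=e_2=e_3=0$, which is the radicand of (H1).

In (17), the coefficients of $p^3$ and $p^2$ give $h_u=\alpha(x)u+\beta(x)$. The coefficient of $p$ gives $\alpha_{xx}-w\alpha_x+w_u(\alpha_xu+\beta_x)=0$. So $\alpha$ and $\beta$ are constant, $h$ is removable, and we obtain (H1).

**Case $w=b(x)u$.** By (14), the leading terms in $u$ of $\gamma_1,\kappa_0,q_0,\gamma_0$ are

$$-\tfrac65b^2u,\qquad\tfrac25b^2u^2,\qquad\tfrac45b^2u^3,\qquad-\tfrac45b^3u^3 .$$

The $u^2$-coefficient of (15) is then $-\frac{48}{25}b^3$, so $b=0$. Now (14) gives $q_{0u}=\kappa_0=e(x)u+\kappa(x)$. The $u^2$-coefficient of (16) is $-\frac15e^2$, so $e=0$. A shift of $u$ makes $q=\kappa(x)u$, and (16) becomes $\kappa_{xx}=-\frac3{10}\kappa^2$.

Equation (17) gives $h_u=cu^2+\alpha(x)u+\beta(x)$, with $c$ constant and

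$$c\kappa=\alpha_{xx}=\alpha\kappa_x+2\alpha_x\kappa=\beta_{xxx}+\kappa\beta_x=0 .$$

This is (H2) if $\kappa=0$, and (H5) otherwise. Theorem B is proved. ∎

## 7. What is not settled

Equations (2) have solutions outside the affine class. Take $q=u^5-\frac52p^2/u$ and put $z=p/u$. Then

$$w=-\tfrac53z,\qquad dz=\tfrac32z^2-u^4,\qquad\kappa=\tfrac59(6u^4-z^2),\qquad\gamma=\tfrac5{27}z(z^2+18u^4),$$

and (2) holds. The form $\gamma\,dx^3$ is invariant, because $(\kappa x_\tau^2)_\tau=\gamma x_\tau^3$ in the notation of §2. Here $\kappa\,dx^2$ and $\gamma\,dx^3$ have no common factor, whereas for affine $q$ both are divisible by $dx$.

I therefore do not claim that adding (H5) completes the list of [1]. I have not determined all solutions of (2), nor proved that they are all integrable.
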